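\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\newcommand{\proof}{{\noindent \it Proof:\ }}
\newcommand{\proofof}[1]{\medskip\noindent\underline{\it Proof of #1}:\ }
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Ha}{H_{\mathrm{at}}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Nf}{N_{\mathrm f}}
\newcommand{\EN}{E_{\mathrm N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Infrared Catastrophe and Sharp Regularity of
Spectral Measures for Nelson's Model}
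\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the massless Nelson Hamiltonian without infrared cutoff,
with a general external potential and any coupling constant $q\ne0$.
Put $\alpha=q^{2}/4\pi^{2}$. We prove that localized states with
finitely many bosons have spectral densities in
$W^{\beta,1}_{\mathrm{loc}}(\R)$ for all $\beta<\alpha$, and that their
transition amplitudes are $O(|t|^{-\alpha})$ in every bounded energy
range. Both statements are optimal whenever the potential binds the
particle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is concerned with the effect of the infrared (IR) catastrophe
on the whole spectrum of Nelson's Hamiltonian \cite{nelson}, which
couples a Schr\"odinger particle in $\R^{3}$ linearly to a massless
scalar Bose field. The best known effect is that the bottom of the
spectrum is not an eigenvalue, so that no spectral measure has an atom
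there. We show that the IR singularity makes the spectral measures of
natural states smooth at every energy, and we determine the exact order
of smoothness.

For confining potentials, the non-existence of a ground state was proved
by L\H{o}rinczi, Minlos, and Spohn \cite{lms} and by Derezi\'nski and
G\'erard \cite{dg}. Hirokawa \cite{hirokawa} treated confining and
Coulomb-type potentials together. He also showed that the number of soft
bosons grows logarithmically as the IR cutoff is removed; see also Betz
{\it et al.}\ \cite{betz}. Panati \cite{panati} extended the
non-existence theorem to several particles under a binding condition.
The most general theorem of this kind that we know is due to Hiroshima
and Matte \cite{hm}. It allows every Kato decomposable potential, general
IR singular form factors, and the removal of the ultraviolet cutoff. For
the translation invariant model see \cite{dam,dh}. These non-existence
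theorems concern one point of the spectrum and give no rate.

At higher energies, regularity of spectral measures is usually derived
from positive commutators. This has been done at small coupling below the
ionization threshold for models without the IR catastrophe
\cite{bf,fgsig}, and at arbitrary coupling, away from possible
eigenvalues, for confined particles under regularity assumptions on the
form factor \cite{ggm}. We use the IR singularity itself as the source of
regularity. We need no small coupling, no binding or confinement, and no
Fermi golden rule, and we exclude no energy. In particular, the particle
Hamiltonian may have dense point spectrum or singular continuous
spectrum.

The exponent is $\alpha=q^{2}/4\pi^{2}$, the coefficient of
$\log(\Lambda/\kappa)$ in the dipole term of the soft-boson number in
\cite[Proposition 3.2]{hirokawa}. For a source fixed at the origin, the
law $t^{-\alpha}$ is an explicit computation of the kind that goes back
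to Bloch and Nordsieck \cite{bn}. The task is to prove it for a quantum
particle whose motion is unknown.

The following physical picture guides the proof. A bare particle builds
up its cloud and at the same time radiates, and after time $t$ the cloud
and the radiation each contain about $\alpha\log t$ bosons. The amplitude
for finding the particle bare again should thus be at most $t^{-\alpha}$.
The particle might escape this conclusion by running much faster than
light, which non-relativistic kinematics permits. But such a particle
emits Cherenkov radiation, and so it cannot keep its speed.

The paper is arranged as follows. The results are stated in
\S\ref{sec:main}. In \S\ref{sec:pt} we exponentiate the pull-through
formula. From it we derive the decay theorem in \S\ref{sec:decay} and the
regularity theorem in \S\ref{sec:reg}. Optimality is shown in
\S\ref{sec:opt}. The localization of the particle in the light cone,
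which is used in \S\ref{sec:decay}, is proved in \S\ref{sec:cone},
independently of \S\S\ref{sec:pt}--\ref{sec:opt}.

\section{Main results}
\label{sec:main}

We set $\hbar=c=1$ and use the normalization of \cite{hirokawa}. Let
$p=-i\nabla_{x}$ and let $\Ha=\frac12p^{2}+V$ act in $L^{2}(\R^{3})$. Our
general assumption is:
\begin{description}
\item[(G)] $\Ha$ is self-adjoint and bounded from below,
$D(|\Ha|^{1/2})\subset D(|p|)$, and
$e^{-ikx}\Ha e^{ikx}=\Ha+k\cdot p+\frac12k^{2}$ for all $k\in\R^{3}$.
\end{description}
This holds for the form sum whenever $V_{+}\in L^{1}_{\mathrm{loc}}$ and
$V_{-}$ has form bound less than $1$ relative to $\frac12p^{2}$, hence
for every Kato decomposable $V$. It also holds whenever the operator sum
is self-adjoint and bounded from below. Thus it covers the classes (A),
(C1), and (C2) of \cite{hirokawa}. We do not assume that $\Ha$ has a
ground state.

Let $\cF$ be the symmetric Fock space over $L^{2}(\R^{3})$, with vacuum
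$\Omega_{0}$, number operator $\Nf$, and
$[a(f),a^{\dagger}(g)]=(f,g)$. Inner products are antilinear in the first
argument. We write
\[
\Phi(f)=a^{\dagger}(f)+a(f),\qquad W(f)=\exp\{a^{\dagger}(f)-a(f)\}.
\]
Let $\omega(k)=|k|$ and $\Hf=d\Gamma(\omega)$. Fix $0<\Lambda<\infty$ and
put
\[
\lambda_{x}(k)=(2\pi)^{-3/2}(2|k|)^{-1/2}\,\one(|k|\le\Lambda)\,e^{-ikx}.
\]
Nelson's Hamiltonian without IR cutoff is
\[
H=H_{0}+q\Phi(\lambda_{x}),\qquad H_{0}=\Ha+\Hf,\qquad
q\in\R\setminus\{0\},
\]
acting in $\cH=L^{2}(\R^{3})\otimes\cF$. By the Kato--Rellich theorem it
is self-adjoint on $D(H_{0})$ and bounded from below. We set
\[
\EN=\inf\sigma(H),\qquad \alpha=\frac{q^{2}}{4\pi^{2}}.
\]
Let $\cD$ be the linear hull of the vectors
$u\otimes a^{\dagger}(g_{1})\cdots a^{\dagger}(g_{n})\Omega_{0}$,
$n\ge0$, where $|x|^{m}u\in L^{2}(\R^{3})$ for all $m\ge0$ and the
$g_{j}$ are Schwartz functions. It is dense in $\cH$. By $W^{\beta,1}$ we
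denote the Sobolev (for non-integer $\beta$, Sobolev--Slobodeckij) space
of functions with $\beta$ derivatives in $L^{1}$.

\begin{theorem}[decay of transition amplitudes]
\label{thm:decay}
Assume (G). For all $\varphi,\psi\in\cD$ and
$\chi\in C_{0}^{\infty}(\R)$ there is $C$ such that
\[
|\langle\varphi,e^{-itH}\chi(H)\psi\rangle|\le C(1+|t|)^{-\alpha},
\qquad t\in\R.
\]
\end{theorem}

\begin{theorem}[regularity of spectral measures]
\label{thm:reg}
Assume (G). For all $\varphi,\psi\in\cD$, the measure
$B\mapsto\langle\varphi,\one_{B}(H)\psi\rangle$ has a density
$\rho_{\varphi,\psi}$, and
\[
\rho_{\varphi,\psi}\in W^{\beta,1}_{\mathrm{loc}}(\R)
\qquad\mbox{for every }0\le\beta<\alpha .
\]
\end{theorem}

\begin{corollary}
\label{cor}
Assume (G), and let $\varphi,\psi\in\cD$.
\begin{description}
\item[(i)] The spectrum of $H$ is purely absolutely continuous. In
particular, $H$ has neither a ground state nor any other eigenvector.
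\item[(ii)] $\|\one_{[\EN,\EN+\varepsilon]}(H)\psi\|^{2}\le
C\varepsilon^{\alpha}$ for all $\varepsilon>0$.
\item[(iii)] If $\alpha\le1$, then
$\rho_{\varphi,\psi}\in L^{r}_{\mathrm{loc}}$ for $1\le r<1/(1-\alpha)$.
If $\alpha>1$, then $\langle\varphi,(H-E\mp i0)^{-1}\psi\rangle$ exists
for every $E\in\R$ and is locally of H\"older class $C^{\beta}$ for
$0<\beta<\alpha-1$.
\end{description}
\end{corollary}

Part (i) contains Theorems 2.1 and 2.2 of \cite{hirokawa}.

Let $\Sigma_{R}$ be the infimum of the quadratic form of $H$ over unit
vectors supported in $|x|\ge R$, and let
$\Sigma=\lim_{R\to\infty}\Sigma_{R}$. We say that $V$ {\it binds} if
$\EN<\Sigma$. The potentials in the classes (C1) and (C2) of
\cite{hirokawa} are Kato decomposable and bind for every $q$. Indeed, in
(C1) we have $V\to\infty$, so $\Sigma=\infty$. In (C2) we have $V\to0$
and $\inf\sigma(\Ha)<0$, so
$\Sigma\ge\EN^{V=0}\ge\EN-\inf\sigma(\Ha)>\EN$, where the second
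inequality is \cite[Proposition 6.2]{hirokawa}.

\begin{theorem}[optimality]
\label{thm:opt}
Suppose that $V$ is Kato decomposable and binds. Let
$\psi=u\otimes\Omega_{0}\in\cD$ with $u$ continuous and strictly
positive, and let $\chi\in C_{0}^{\infty}(\R)$ equal $1$ near $\EN$. Then
\[
\limsup_{t\to\infty}\,t^{\alpha}
|\langle\psi,e^{-itH}\chi(H)\psi\rangle|>0
\qquad\mbox{and}\qquad
\chi\rho_{\psi,\psi}\notin W^{\alpha,1}(\R).
\]
\end{theorem}

For such $V$ and $\psi$, therefore,
$\rho_{\psi,\psi}\in W^{\beta,1}_{\mathrm{loc}}$ if and only if
$\beta<\alpha$.

All that we need to know about the motion of the particle is the
following. The symbol $O(t^{-\infty})$ means $O(t^{-n})$ for every $n$.

\begin{proposition}[localization in the light cone]
\label{prop:cone}
Assume (G). For all $v>1$, $\chi\in C_{0}^{\infty}(\R)$, and
$\psi\in\cD$,
\[
\|\one(|x|>v|t|)\,e^{-itH}\chi(H)\psi\|=O(|t|^{-\infty}),
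\qquad t\to\pm\infty .
\]
\end{proposition}

\begin{remark}
{\rm We work in the model of \cite{hirokawa} and do not treat
$\Lambda=\infty$ or the general form factors of \cite{hm}. Our constants
are not explicit, since Proposition \ref{prop:cone} is proved by
contradiction. Theorem \ref{thm:reg} is sharp in the Sobolev scale; we do
not decide whether $\chi\rho_{\varphi,\psi}$ always lies in the Besov
space $B^{\alpha}_{1,\infty}$.}
\end{remark}

\section{Identities from the exponentiated pull-through formula}
\label{sec:pt}

For $f\in L^{2}(\R^{3})$ we define the closed operator
\[
e^{a(f)}:=e^{-\|f\|^{2}/4}\,W(-f/2)\,e^{\Phi(f)/2}.
\]
By the Baker--Campbell--Hausdorff formula it equals
$\sum_{n}a(f)^{n}/n!$ on $\bigcap_{b>0}D(e^{b\Nf})$.

\begin{lemma}
If $\xi\in D(e^{a(-f)})$ and $\eta\in D(e^{a(f)})$, then
\begin{equation}
\langle\xi,\eta\rangle=e^{\|f\|^{2}/2}
\langle W(-f)e^{a(-f)}\xi,\,e^{a(f)}\eta\rangle .
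\label{eq:id}
\end{equation}
If $\eta\in D(e^{a(2f)})$ and $B\subset\R^{3}$ is a Borel set, then
\begin{equation}
\|\one_{B}(x)e^{a(f)}\eta\|^{2}\le e^{\|f\|^{2}/2}\,
\|\one_{B}(x)\eta\|\,\|e^{a(2f)}\eta\| .
\label{eq:holder}
\end{equation}
\end{lemma}

\proof
The first formula follows from
$W(-f)e^{a(-f)}=e^{-\|f\|^{2}/4}W(-f/2)e^{-\Phi(f)/2}$. Since $x$
commutes with the field, the left side of (\ref{eq:holder}) equals
$e^{-\|f\|^{2}/2}\langle\one_{B}\eta,e^{\Phi(f)}\eta\rangle$. Now use
$\|e^{\Phi(f)}\eta\|=e^{\|f\|^{2}}\|e^{a(2f)}\eta\|$.
\qed

If $w(s,x)$ is a bounded complex potential, strongly continuous in $s$,
the Dyson series in $w$ defines the propagator of
$i\partial_{s}\Psi=(H+w(s,x))\Psi$, and every solution satisfies
\begin{equation}
\frac{d}{ds}\|\Psi\|^{2}=2\langle\Psi,(\im w)\Psi\rangle .
\label{eq:norm}
\end{equation}
We put
\[
f_{s}=e^{-is\omega}f,\qquad w_{f}(s,x)=q\,(f_{s},\lambda_{x}),
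\]
and denote the propagator of $H+w_{f}$ by $U_{f}(s,s')$. The next formula
is the exponential form of \cite[Lemma 3.1]{hirokawa}. Its analogue for
Weyl operators is standard in scattering theory; see, e.g., \cite{dg}.

\begin{proposition}[exponentiated pull-through formula]
\label{prop:pt}
For $\psi\in\cD$, $f\in L^{2}(\R^{3})$, and $s,s'\in\R$,
\[
e^{a(f_{s})}e^{-i(s-s')H}\psi=U_{f}(s,s')\,e^{a(f_{s'})}\psi .
\]
\end{proposition}

\proof
Expand $e^{isH_{0}}e^{-i(s-s')H}\psi$ in the Dyson series with
interaction $H_{\mathrm I}(r)=qe^{irH_{0}}\Phi(\lambda_{x})e^{-irH_{0}}$.
If $\psi$ has at most $n_{0}$ bosons, the $n$-th term has at most
$n_{0}+n$ bosons and norm at most
$C^{n+1}|s-s'|^{n}\sqrt{(n_{0}+n)!}/n!$. So the series converges in the
graph norm of every $e^{b\Nf}$, and we may apply
$e^{a(f)}=e^{isH_{0}}e^{a(f_{s})}e^{-isH_{0}}$ term by term. On vectors
with finitely many bosons,
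\[
e^{a(f)}H_{\mathrm I}(r)=
\{H_{\mathrm I}(r)+e^{irH_{0}}w_{f}(r,x)e^{-irH_{0}}\}e^{a(f)} .
\]
Moving $e^{a(f)}$ to the right, we obtain the absolutely convergent Dyson
series of $e^{isH_{0}}U_{f}(s,s')e^{a(f_{s'})}\psi$.
\qed

\section{Decay of transition amplitudes}
\label{sec:decay}

We now choose $f$ so that $w_{f}$ damps at the rate $\alpha/s$. Fix
$\varphi,\psi\in\cD$, let $g_{1},\dots,g_{m}$ be all the boson wave
functions occurring in them, and define the seminorms
\[
|f|_{s}=\sup_{x}|w_{f}(s,x)|+\sum_{j}|(f_{s},g_{j})|,\qquad
[f]=\sup_{s\in\R}\frac{|f|_{s}}{1+|s|}.
\]
Fix a smooth non-increasing function $\zeta$ on $[0,\infty)$ with
$\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. For
$R\ge1/\Lambda$ put
\[
\zeta_{R}(k)=\zeta(k/\Lambda)-\zeta(Rk),\qquad
h^{R}=-q\,\zeta_{R}(\omega)\frac{\lambda_{0}}{\omega},\qquad
w^{R}=w_{h^{R}} .
\]
Then $0\le\zeta_{R}\le\one_{[1/(2R),\Lambda]}$, and in polar coordinates
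\begin{gather}
\|h^{R}\|^{2}=\alpha\int_{0}^{\infty}\zeta_{R}(k)^{2}\frac{dk}{k}
\le\alpha\log(2\Lambda R),
\label{eq:hnorm}\\
w^{R}(s,x)=-\alpha\int_{0}^{\infty}\zeta_{R}(k)e^{iks}
\frac{\sin k|x|}{k|x|}\,dk
=-\frac{\alpha}{2|x|}\int_{s-|x|}^{s+|x|}\widehat\zeta_{R}(y)\,dy .
\label{eq:w}
\end{gather}
Here $\widehat\zeta_{R}(y)=\Lambda\widehat\zeta(\Lambda y)
-R^{-1}\widehat\zeta(y/R)$ and
$\widehat\zeta(y)=\int_{0}^{\infty}\zeta(k)e^{iky}dk$. Integration by
parts gives $\widehat\zeta(y)=i/y+O(y^{-2})$ and, uniformly in $R$,
\begin{equation}
|\widehat\zeta_{R}^{\,(n)}(y)|\le C_{n}(1+|y|)^{-1-n}.
\label{eq:symbol}
\end{equation}
Note also that $w^{R}(-s,x)=\overline{w^{R}(s,x)}$.

\begin{lemma}
\label{lem:w}
Let $v_{0}=1+e^{-4}$. Uniformly in $R'\ge R\ge1/\Lambda$,
\begin{gather}
|h^{R}|_{s}+|\omega h^{R}|_{s}\le C\,\frac{\log(2+|s|)}{1+|s|},\qquad
|h^{R'}-h^{R}|_{s}\le\frac CR ,
\label{eq:size}\\
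\im w^{R}(s,x)\le C/R\qquad(s\ge0,\ x\in\R^{3}),
\label{eq:sign}\\
\im w^{R}(s,x)\le-\frac{\alpha}{s}+\frac{C}{s^{2}}+\frac CR
\qquad(s\ge1,\ |x|\le v_{0}s).
\label{eq:damp}
\end{gather}
\end{lemma}

\proof
The bounds on the potentials in (\ref{eq:size}) follow from (\ref{eq:w}),
(\ref{eq:symbol}), and $\partial_{s}w_{f}=iw_{\omega f}$. One integration
by parts in $|k|$ shows that $(h^{R}_{s},g_{j})$ and
$(\omega h^{R}_{s},g_{j})$ are $O((1+|s|)^{-1})$, because $\zeta_{R}$ has
total variation at most $2$. Also $\|h^{R'}-h^{R}\|_{L^{1}}\le CR^{-3/2}$.

The term $R^{-1}\widehat\zeta(y/R)$ contributes $O(1/R)$ to (\ref{eq:w}).
The function $d(y)=\im\Lambda\widehat\zeta(\Lambda y)$ is odd, and for
$y>0$
\[
d(y)=\frac1y\int_{0}^{\infty}|\zeta'(k)|(1-\cos\Lambda ky)\,dk\ge0,
\qquad d(y)=\frac1y+O(y^{-2}).
\]
Hence its mean over $[s-r,s+r]$, where $r=|x|$ and $s\ge0$, equals
$(2r)^{-1}\int_{|s-r|}^{s+r}d\ge0$. This proves (\ref{eq:sign}). If
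$r\le(1-e^{-4})s$, the mean is at least $1/s-C/s^{2}$ by the convexity of
$1/y$. If $|r-s|\le e^{-4}s$, it is at least
$(4s)^{-1}\int_{e^{-4}s}^{s}d\ge1/s-C/s^{2}$.
\qed

Every compact set admits a real $\chi\in C_{0}^{\infty}(\R)$ that equals
$1$ on it and satisfies
\begin{equation}
\chi(E)=\int\widehat\chi(\tau)e^{-i\tau E}d\tau,\qquad
|\widehat\chi(\tau)|\le Ce^{-|\tau|^{1/2}};
\label{eq:gevrey}
\end{equation}
take a cutoff function in a Gevrey class of order less than $2$. We fix
such a $\chi$ in this section and the next, and put
\[
G(t)=\langle\chi(H)\varphi,e^{-itH}\chi(H)\psi\rangle,\qquad
\Psi_{f}(s)=e^{a(f_{s})}e^{-isH}\chi(H)\psi .
\]

\begin{lemma}
\label{lem:apriori}
Let $f$ and $f'$ range over the functions $b(h^{R}-b'h^{R}_{t})$ with
$b\in\{1,2\}$, $b'\in\{0,1\}$, $R\ge1/\Lambda$, $t\in\R$. Then
$\Psi_{f}(s)$ is well defined and equals $U_{f}(s,0)\Psi_{f}(0)$. If
$s\ge1$ and $\im w_{f},\im w_{f'}\le C_{0}/s$ on $[0,s]\times\R^{3}$,
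then
\[
\|\Psi_{f}(s)\|\le C,\qquad
\|\Psi_{f}(s)-\Psi_{f'}(s)\|\le Cs^{2}[f-f'],
\]
where $C$ depends on $C_{0}$ but not on $f,f',s$.
\end{lemma}

\proof
By (\ref{eq:norm}) and (\ref{eq:size}), the norm of $U_{f}$ between any
two times in $[-|\tau|,|\tau|]$ is at most
$\exp\{C\log^{2}(2+|\tau|)\}$. The vector $e^{a(f_{-\tau})}\psi$ is a
fixed $\cH$-valued polynomial in the bounded numbers $(f_{-\tau},g_{j})$.
Since $e^{a(f_{s})}$ is closed, Proposition \ref{prop:pt} and
(\ref{eq:gevrey}) give
\[
\Psi_{f}(s)=U_{f}(s,0)\int\widehat\chi(\tau)\,U_{f}(0,-\tau)
e^{a(f_{-\tau})}\psi\,d\tau .
\]
Thus $\|\Psi_{f}(0)\|\le C$, and Duhamel's formula gives
$\|\Psi_{f}(0)-\Psi_{f'}(0)\|\le C[f-f']$. Under the last hypothesis both
propagators are bounded by $e^{C_{0}}$ forward in time on $[0,s]$. A
second use of Duhamel's formula ends the proof.
\qed

From now on $T$ is large, $T\le t\le2T$, and
\[
h=h^{T},\qquad f=h-h_{-t},\qquad w_{f}(s,x)=w^{T}(s,x)-w^{T}(s-t,x).
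\]
For $0\le s\le T$, (\ref{eq:sign}) shows that
\begin{equation}
\im w^{T}(s,x)\le C/T,\qquad \im\{-w^{T}(s-t,x)\}\le C/T .
\label{eq:sign2}
\end{equation}
Moreover, (\ref{eq:size}) gives
\begin{equation}
[h_{-t}]+[\omega h_{-t}]\le CT^{-1}\log T .
\label{eq:far}
\end{equation}
We define
\[
\Psi^{+}(s;t)=\Psi_{f}(s),\qquad
\Psi^{-}(s;t)=e^{a(h_{-s}-h_{t-s})}e^{isH}\chi(H)\varphi .
\]
The vector $\Psi^{-}$ solves
$i\partial_{s}\Psi^{-}=(-H-\overline{w_{f}})\Psi^{-}$, and
$\im(-\overline{w_{f}})=\im w_{f}$. So the proof of Lemma
\ref{lem:apriori} and all the arguments below apply to $\Psi^{-}$ as
well, and we write them only for $\Psi^{+}$.

\begin{proposition}
\label{prop:damp}
For $v>1$ and $n\in{\mathbb N}$, uniformly in $T$, $t$, and
$1\le s\le T$,
\[
\|\one(|x|>vs)\Psi^{\pm}(s;t)\|\le C_{v,n}s^{-n},\qquad
\|\Psi^{\pm}(s;t)\|\le Cs^{-\alpha}.
\]
\end{proposition}

\proof
Let $R=s^{2n+4}+1/\Lambda$. Put $f'=f$ if $T\le R$, and $f'=h^{R}$
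otherwise. By (\ref{eq:size}) and (\ref{eq:far}) we have
$[f-f']\le CR^{-1/2}$. Lemma \ref{lem:apriori}, which applies by
(\ref{eq:sign}) and (\ref{eq:sign2}), yields
\[
\|\Psi_{f}(s)-\Psi_{f'}(s)\|\le Cs^{-n},\qquad\|\Psi_{2f'}(s)\|\le C .
\]
By (\ref{eq:hnorm}), $e^{\|f'\|^{2}/2}\le(2\Lambda R)^{2\alpha}$, which
grows polynomially in $s$. Therefore (\ref{eq:holder}) and Proposition
\ref{prop:cone} show that $\one(|x|>vs)\Psi_{f'}(s)=O(s^{-\infty})$. This
proves the first estimate. We use it with $v=v_{0}$. By (\ref{eq:norm}),
(\ref{eq:damp}), and (\ref{eq:sign2}),
\[
\frac{d}{ds}\|\Psi^{+}\|^{2}\le
\Bigl(-\frac{2\alpha}{s}+\frac{C}{s^{2}}+\frac CT\Bigr)\|\Psi^{+}\|^{2}
+C_{n}s^{-2n}.
\]
Since $\|\Psi^{+}(1;t)\|\le C$, Gronwall's inequality with $n>\alpha+1$
gives the second estimate.
\qed

\proofof{Theorem \ref{thm:decay}}
Write
$G(t)=\langle e^{i(t-s)H}\chi(H)\varphi,e^{-isH}\chi(H)\psi\rangle$, and
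apply (\ref{eq:id}) with $f_{s}=h_{s}-h_{s-t}$. By the Weyl relations,
\begin{equation}
G(t)=c(t)\,\langle W(h_{s-t})\Psi^{-}(t-s;t),\,
W(h_{s})\Psi^{+}(s;t)\rangle ,
\label{eq:split}
\end{equation}
where $c(t)=\exp\{\|h\|^{2}-(h,h_{t})\}$. One integration by parts in
$(h,h_{t})=\alpha\int\zeta_{T}(k)^{2}e^{-ikt}dk/k$ shows that this
function is $O(1)$ and its derivative is $O(1/T)$. So, by
(\ref{eq:hnorm}),
\begin{equation}
|c(t)|+T|c'(t)|\le CT^{\alpha}.
\label{eq:c}
\end{equation}
Taking $t=T$ and $s=T/2$, we get $|G(T)|\le CT^{\alpha}T^{-2\alpha}$ from
Proposition \ref{prop:damp}. Negative times follow by exchanging
$\varphi$ and $\psi$. Finally, given any
$\chi_{0}\in C_{0}^{\infty}(\R)$, choose $\chi=1$ on its support. Then
$\langle\varphi,e^{-itH}\chi_{0}(H)\psi\rangle$ is the convolution of $G$
with a Schwartz function.
\qed

\section{Regularity of spectral measures}
\label{sec:reg}

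Decay of $G$ does not by itself imply Theorem \ref{thm:reg}. We have to
estimate $G$ in the norm of the Fourier algebra. For this we average
(\ref{eq:split}) over $s$ and expand the result in convolutions.

Fix $0<\varepsilon\le e^{-4}$. In this section $C$ is independent of
$\varepsilon$, while $C_{\varepsilon}$, the $O(T^{-\infty})$ terms, and
the lower bound on $T$ may depend on it. Put $v=1+\varepsilon$ and
\[
J=[T,(1+\varepsilon)T],\quad s_{1}=T^{\varepsilon},\quad
s_{2}=(\tfrac12+2\varepsilon)T,\quad
I=[(\tfrac12-\varepsilon)T,s_{2}].
\]
We say that $\widehat X$ {\it represents} $X$ if
$X(t)=\int e^{i\theta t}\widehat X(\theta)d\theta$ for $t\in J$. Products
are represented by convolutions. We also use the following fact.
\begin{description}
\item[(F)] If $X$ maps $J$ into a Hilbert space, is bounded by $A$, and
has Lipschitz constant at most $A/T$, then it is represented by some
$\widehat X$ with $\int\|\widehat X\|d\theta\le CA$.
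\end{description}
To see this, extend $X$ linearly so that it is supported in $[0,3T]$. The
Schwarz inequality and Plancherel's theorem give
$\|\widehat X\|_{L^{1}}^{2}\le C\|X\|_{L^{2}}\|X'\|_{L^{2}}$.

For $s_{1}\le s\le s_{2}$ we modify the potential outside the cone:
\begin{align*}
w_{1}(s,x)&=\one(|x|\le vs)\,w^{T}(s,x)-\one(|x|>vs)\,i\alpha/s,\\
w_{2}(s,x;t)&=-\one(|x|\le vs)\,w^{T}(s-t,x).
\end{align*}

\begin{lemma}
\label{lem:w2}
The function $t\mapsto w_{2}(s,x;t)$ is represented by some
$\widehat w_{2}(s,x;\theta)$ with
\[
\int_{s_{1}}^{s_{2}}\!\!\int\sup_{x}|\widehat w_{2}(s,x;\theta)|\,
d\theta\,ds\le C_{\varepsilon}+C\varepsilon\log T .
\]
\end{lemma}

\proof
First let $s+|x|\le(1-\varepsilon)T$. For $t\ge(1-\varepsilon/2)T$ and
$n\le2$, (\ref{eq:w}) and (\ref{eq:symbol}) give
$|\partial_{t}^{n}w^{T}(s-t,x)|\le C_{\varepsilon}T^{-1-n}$. Multiplying
by a smooth cutoff function of $t/T$ that equals $1$ on $J$, we get a
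representative bounded by $C_{\varepsilon}(1+T|\theta|)^{-2}$. Its
contribution is at most $C_{\varepsilon}$.

Next let $s+|x|>(1-\varepsilon)T$ and $|x|\le vs$. Then $s\in I$ and
$|x|\ge T/4$. The first integral in (\ref{eq:w}) gives a representative
bounded by $4\alpha\zeta_{T}(|\theta|)/(T|\theta|)$. Its integral over
$\theta$ is at most $CT^{-1}\log T$, and $|I|=3\varepsilon T$.
\qed

\begin{lemma}
\label{lem:wiener}
For $s\in I$ and $t\in J$,
\[
\Psi^{\pm}(s;t)=\int e^{i\theta t}\,\Xi^{\pm}(s;\theta)\,d\theta
+O(T^{-\infty}),\quad
\int\sup_{s\in I}\|\Xi^{\pm}(s;\theta)\|\,d\theta
\le C_{\varepsilon}T^{-\alpha+C\varepsilon}.
\]
\end{lemma}

\proof
Let $\widetilde\Psi(s;t)$ solve the equation with potential
$w_{1}+w_{2}$, with $\widetilde\Psi(s_{1};t)=\Psi^{+}(s_{1};t)$. Its
propagator is bounded forward in time by (\ref{eq:sign2}), and
$w_{f}-w_{1}-w_{2}$ is bounded and vanishes for $|x|\le vs$. By Duhamel's
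formula and Proposition \ref{prop:damp},
$\Psi^{+}-\widetilde\Psi=O(T^{-\infty})$ on $[s_{1},s_{2}]$.

By Lemma \ref{lem:apriori} and (\ref{eq:far}), the initial value is
bounded and has Lipschitz constant at most $Cs_{1}^{2}T^{-1}\log T$ in
$t$. By (F) it has a representative of $L^{1}$ norm at most
$C_{\varepsilon}T^{3\varepsilon}$. The propagator $U_{1}$ of $H+w_{1}$
does not depend on $t$, and (\ref{eq:damp}) gives
\[
\|U_{1}(s,s')\|\le\exp\int_{s'}^{s}
\Bigl(-\frac\alpha r+\frac{C}{r^{2}}+\frac CT\Bigr)dr,\qquad s'\le s .
\]
Expand $\widetilde\Psi$ in the Dyson series in $w_{2}$ around $U_{1}$. In
each term the bounds for the factors $U_{1}$ multiply to at most
$C(s_{1}/s)^{\alpha}$. Insert the representatives of $w_{2}$ and of the
initial value. By Lemma \ref{lem:w2}, the sum of the series is
represented by a function $\Xi^{+}$ with
\[
\int\sup_{s\in I}\|\Xi^{+}(s;\theta)\|\,d\theta\le
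C_{\varepsilon}T^{3\varepsilon}(s_{1}/T)^{\alpha}
\exp\{C_{\varepsilon}+C\varepsilon\log T\}.
\]
\qed

\proofof{Theorem \ref{thm:reg}}
For $t\in J$, the set of $s\in I$ with $t-s\in I$ has length
$l(t)=t-(1-2\varepsilon)T\ge2\varepsilon T$. Average (\ref{eq:split})
over this set and use Lemma \ref{lem:wiener}. With
\[
Y^{\pm}_{\theta}(s)=\one_{I}(s)\,W(h_{\pm s})\,\Xi^{\pm}(s;\theta),
\]
we obtain $G=\widetilde G+O(T^{-\infty})$ on $J$, where
\[
\widetilde G(t)=\frac{c(t)}{l(t)}\iint e^{i(\theta-\theta')t}
\Bigl\{\int\langle Y^{-}_{\theta'}(t-s),Y^{+}_{\theta}(s)\rangle\,ds
\Bigr\}d\theta\,d\theta' .
\]
The expression in braces is a convolution of two functions in
$L^{2}(\R;\cH)$. By Plancherel's theorem it has a representative of
$L^{1}$ norm at most
$\|Y^{-}_{\theta'}\|_{L^{2}}\|Y^{+}_{\theta}\|_{L^{2}}$. By (F) and
(\ref{eq:c}), $c/l$ has a representative of norm at most
$C_{\varepsilon}T^{\alpha-1}$. Hence $\widetilde G$ has a representative
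of $L^{1}$ norm at most
\begin{equation}
C_{\varepsilon}T^{\alpha-1}\cdot T\cdot T^{-2\alpha+C\varepsilon}
=C_{\varepsilon}T^{-\alpha+C\varepsilon}.
\label{eq:A}
\end{equation}

Now $G(t)=\int e^{-itE}d\mu(E)$, where $\mu$ is the spectral measure of
$\varphi,\psi$ multiplied by $\chi^{2}$. For
$\Theta\in C_{0}^{\infty}((1,1+\varepsilon))$ put
\[
\mu_{T}(E)=\frac1{2\pi}\int e^{itE}\,\Theta(t/T)\,G(t)\,dt .
\]
This is the convolution of $\mu$ with a Schwartz kernel of width $1/T$.
So its $L^{1}$ norm outside a fixed compact neighborhood of
${\rm supp}\,\chi$ is $O(T^{-\infty})$. Inside that neighborhood
$G-\widetilde G$ contributes $O(T^{-\infty})$, and the contribution of
$\widetilde G$ is controlled by (\ref{eq:A}) and Young's inequality. Thus
\[
\|\mu_{T}\|_{L^{1}}\le C_{\varepsilon,\Theta}\,T^{-\alpha+C\varepsilon}.
\]
By a partition of unity this extends to all
$\Theta\in C_{0}^{\infty}((0,\infty))$, and by exchanging $\varphi$ and
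$\psi$ to all $\Theta\in C_{0}^{\infty}(\R\setminus\{0\})$. As
$\varepsilon$ is arbitrary, the $j$-th Littlewood--Paley block of $\mu$
has $L^{1}$ norm $O(2^{-j\beta})$ for every $\beta<\alpha$. Therefore
$\mu$ has a density in $B^{\beta}_{1,1}(\R)\subset W^{\beta,1}(\R)$ for
every $0\le\beta<\alpha$; see \cite{triebel} for these spaces.
\qed

\section{Optimality of the exponent}
\label{sec:opt}

For $\psi\in\cD$ put $Z(t)=\langle\psi,e^{-t(H-\EN)}\psi\rangle$. Let
$\chi\in C_{0}^{\infty}(\R)$ equal $1$ near $\EN$, and put
$G_{0}(t)=\langle\psi,e^{-itH}\chi(H)\psi\rangle$.

\begin{lemma}
\label{lem:laplace}
$Z(t)=O(t^{-\alpha})$ as $t\to\infty$. If $G_{0}(t)=o(t^{-\alpha})$ as
$t\to\infty$, then $Z(t)=o(t^{-\alpha})$.
\end{lemma}

\proof
Convolution with a Schwartz function preserves the hypothesis, so we may
replace $\chi$ by a real cutoff function of smaller support. Then
$|G_{0}|$ is even. Choose a Schwartz function
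$\eta(E)=\int\widehat\eta(\tau)e^{-i\tau E}d\tau$ with $\eta(E)=e^{-E}$
for $E\ge0$. Adjusting it on $E<0$, we may assume that its moments of
order at most $\alpha$ vanish, so that
$|\tau|^{-\alpha}\widehat\eta\in L^{1}$. Then
\[
Z(t)=\int\widehat\eta(\tau)e^{i\tau t\EN}G_{0}(\tau t)\,d\tau
+O(t^{-\infty}).
\]
Both claims follow from Theorem \ref{thm:decay} and dominated
convergence.
\qed

\proofof{Corollary \ref{cor}}
Part (i) follows from Theorem \ref{thm:reg}, since $\cD$ is dense. The
left side of (ii) is at most $eZ(1/\varepsilon)$. Part (iii) follows from
the Sobolev embedding and the Plemelj--Privalov theorem.
\qed

For Kato decomposable $V$ we use three known facts. First, $e^{-tH}$
preserves positivity in the Schr\"odinger representation of $\cF$, in
which $\Omega_{0}=1$. Second, the Feynman--Kac formula holds:
\begin{align*}
\langle u\otimes\Omega_{0},e^{-tH}u\otimes\Omega_{0}\rangle
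&=\int{\mathbb E}_{x}\Bigl[\overline{u(B_{0})}\,u(B_{t})\,
e^{-\int_{0}^{t}V(B_{s})ds+A[0,t]}\Bigr]d^{3}x,\\
A[a,b]&=\iint_{a<s<s'<b}K(s'-s,B_{s'}-B_{s})\,ds\,ds',\\
K(\tau,y)&=\alpha\int_{0}^{\Lambda}ke^{-\tau k}\,
\frac{\sin k|y|}{k|y|}\,dk .
\end{align*}
Here $B_{s}$ is Brownian motion, and bounded functions of $x$ may be
inserted at intermediate times. For these two facts see \cite{betz,mm}.
Third, $e^{-\Ha}$ has a bounded integral kernel \cite{simon}.

\begin{proposition}
\label{prop:lower}
Under the hypotheses of Theorem \ref{thm:opt}, there is $c>0$ such that
$Z(t)\ge ct^{-\alpha}$ for large $t$.
\end{proposition}

\proof
The vectors $\xi$ with $|\xi|\le C_{\xi}\psi$ are dense, and they satisfy
$\|e^{-tH}\xi\|\le C_{\xi}\|e^{-tH}\psi\|$. So $\EN$ lies in the support
of the spectral measure of $\psi$. Consequently $t^{-1}\log Z(t)\to0$,
and the unit vectors $\xi_{t}=Z(2t)^{-1/2}e^{-t(H-\EN)}\psi$ satisfy
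$\langle\xi_{t},(H-\EN)\xi_{t}\rangle\to0$. The IMS localization formula
gives
\[
(\Sigma_{R/2}-\EN)\|\one(|x|>R)\xi_{t}\|^{2}\le
\langle\xi_{t},(H-\EN)\xi_{t}\rangle+CR^{-2}.
\]
As $V$ binds, we can fix $R$ so that $\|\one(|x|>R)\xi_{t}\|\le1/5$ for
large $t$. With $\one_{R}=\one(|x|\le R)$ it follows that, for large $t$,
\begin{equation}
\langle\one_{R}\xi_{t},e^{-(H-\EN)}\one_{R}\xi_{t}\rangle\ge1/2 .
\label{eq:half}
\end{equation}

Apply the Feynman--Kac formula on $[0,2t+1]$ to the left side. The pairs
with $s<t<s'$ contribute at most
$\alpha\int_{0}^{\Lambda}(1-e^{-tk})dk/k$ to $A[0,2t+1]$, and those with
$t\le s\le t+1$ at most $\alpha\Lambda$. Hence, for every path,
\[
A[0,2t+1]\le A[0,t]+A[t+1,2t+1]+\alpha\log t+C .
\]
Let $z_{t}(x)\ge0$ be the vacuum component of $e^{-t(H-\EN)}\psi$. By the
Markov property and time reversal, (\ref{eq:half}) implies
\[
Z(2t)\le Ct^{\alpha}\,(\one_{R}z_{t},e^{-\Ha}\one_{R}z_{t})
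\le Ct^{\alpha}(u,z_{t})^{2}=Ct^{\alpha}Z(t)^{2}.
\]
Here we used the bound on the kernel and $\one_{R}\le Cu$. Iterating,
\[
\log Z(t)\ge2^{-n}\log Z(2^{n}t)
-\sum_{j=0}^{n-1}2^{-j-1}\{\alpha\log(2^{j}t)+\log C\}.
\]
As $n\to\infty$, the right side tends to $-\alpha\log t-C'$.
\qed

\proofof{Theorem \ref{thm:opt}}
By Lemma \ref{lem:laplace} and Proposition \ref{prop:lower}, $G_{0}(t)$
is not $o(t^{-\alpha})$. On the other hand, the Fourier transform of a
function in $W^{\alpha,1}(\R)$ is $o(|t|^{-\alpha})$. For integer
$\alpha$ this is the Riemann--Lebesgue lemma, and otherwise it follows
from $W^{\alpha,1}=B^{\alpha}_{1,1}$.
\qed

\section{Localization of position in the light cone}
\label{sec:cone}

It remains to prove Proposition \ref{prop:cone}. The usual maximal
velocity estimates bound the speed in terms of the kinetic energy, and so
keep the particle in the light cone only at low energies; see
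\cite{fgsch,gz}. Here we use the hypothesis $q\ne0$ instead.

Call a bounded sequence $\xi_{n}\in D(H)$ an {\it $E$-sequence} if
$\|(H-E)\xi_{n}\|\to0$. Along such a sequence $H_{0}\xi_{n}$,
$\Hf\xi_{n}$, and $p\xi_{n}$ are bounded.

\begin{proposition}
\label{prop:speed}
Every normalized $E$-sequence, $E\in\R$, satisfies
$\limsup_{n}|\langle\xi_{n},p\xi_{n}\rangle|\le1$.
\end{proposition}

We argue by contradiction. Let $v<\infty$ be the supremum of the left
side over all normalized $E$-sequences, and suppose that $v>1$. By a
diagonal argument and a choice of axes, there is a normalized
$E$-sequence with
\[
\langle\xi_{n},p\xi_{n}\rangle\to ve_{3},\qquad e_{3}=(0,0,1).
\]
By the definition of $v$, every $E$-sequence $\eta_{n}$ satisfies
\begin{equation}
|\langle\eta_{n},p\eta_{n}\rangle|\le v\|\eta_{n}\|^{2}+o(1).
\label{eq:max}
\end{equation}

We first select soft modes near the Cherenkov cone. Let
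$\omega_{v}(k)=|k|-vk_{3}$, and let $S$ be the open unit ball centered at
$k_{0}=(2,0,2/\sqrt{v^{2}-1})$. Then $\omega_{v}(k_{0})=0$. There is an
integer $b\ge2$ such that $1<|k_{\perp}|\le|k|<b$ on $S$, where
$k_{\perp}=(k_{1},k_{2})$. The sets $b^{-j}S$ are disjoint, and
$\langle\xi_{n},\Hf\xi_{n}\rangle\le C$. So there is $R=R_{n}=b^{j}$,
$n<j\le2n$, for which the number $N$ of bosons with momentum in $S/R$
satisfies
\begin{equation}
\langle\xi_{n},N\xi_{n}\rangle\le CR/n,\qquad
\|N\xi_{n}\|\le R\|\Hf\xi_{n}\|\le CR .
\label{eq:N}
\end{equation}
By passing to a subsequence before choosing $R_{n}\le b^{2n}$, we may
also assume that
\begin{equation}
R^{3R+1}\|(H-E)\xi_{n}\|\to0 .
\label{eq:fast}
\end{equation}

Next we refer these bosons to the position of the particle, by means of
the unitary operator $\exp\{ix\cdot d\Gamma(k\one_{S/R})\}$. We split off
their Fock space and rescale their momenta by $R$, so that this factor
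becomes the Fock space $\cF_{S}$ over $L^{2}(S)$. By (G), $p$ and $H$ are
transformed into $p'=p-P/R$ and
\begin{equation}
H'=H_{1}+\frac1R\{d\Gamma(\omega)+\Phi(\gamma)-p\cdot P\}
+\frac{P^{2}}{2R^{2}} .
\label{eq:frame}
\end{equation}
Here $H_{1}$ is Nelson's Hamiltonian without the selected modes. The
operators $P=d\Gamma(k)$, $d\Gamma(\omega)$, and $\Phi(\gamma)$ act on
$\cF_{S}$, and $\gamma(k)=q(2\pi)^{-3/2}(2|k|)^{-1/2}$ on $S$. Formula
(\ref{eq:frame}) holds in the sense of forms on
$D(|H_{1}|^{1/2})\cap D(N)$, which contains $D(H')$. We write $\xi$ for
the transformed vector $\xi_{n}$, and
$\langle X\rangle=\langle\xi,X\xi\rangle$.

The next lemma says that the selected bosons see a particle of sharp
velocity $ve_{3}$. This is where the maximality of $v$ enters.

\begin{lemma}
\label{lem:sharp}
If $X=X_{n}$ are uniformly bounded operators on $\cF_{S}$, then
$\langle(p'-ve_{3})\xi,X\xi\rangle\to0$.
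\end{lemma}

\proof
Let $\Pi=\one(N\le R/\sqrt n)$. By (\ref{eq:N}), $(1-\Pi)\xi\to0$. In the
original frame $\Pi$ commutes with $p$ and $H_{0}$, so
\[
\|(1-\Pi)p\xi_{n}\|^{2}\le
C\|(1-\Pi)\xi_{n}\|\,\|(|H_{0}|+1)\xi_{n}\|\to0 .
\]
Hence we may assume that $X=\Pi X\Pi$ and, by linearity, that
$0\le X\le1$. If $Y=\Pi Y\Pi$ acts on $\cF_{S}$ and $\|Y\|\le1$, then
(\ref{eq:frame}) shows that $Y\xi\in D(H')$, and that $\|[p',Y]\|$ and
$\|[H',Y]\xi\|$ are $O(n^{-1/2})$. We apply this to $X^{1/2}$ and
$1-(1-X)^{1/2}$. It follows that $\eta=X^{1/2}\xi$ and
$\eta'=(1-X)^{1/2}\xi$ are $E$-sequences for $H'$, and that
\[
\langle\eta,p'\eta\rangle=\langle p'\xi,X\xi\rangle+o(1),\qquad
\langle\eta,p'\eta\rangle+\langle\eta',p'\eta'\rangle\to ve_{3}.
\]
Since $\|\eta\|^{2}+\|\eta'\|^{2}=1$, (\ref{eq:max}) for $\eta'$ shows
that the third component of $\langle\eta,p'\eta\rangle$ is at least
$v\|\eta\|^{2}-o(1)$. Then (\ref{eq:max}) for $\eta$ forces
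$\langle\eta,p'\eta\rangle=v\|\eta\|^{2}e_{3}+o(1)$.
\qed

We need a one-boson observable which is monotone in the moving frame. Let
$y=i\partial/\partial k_{3}$ on $L^{2}(\R^{3})$ and
$F(y)=(1+e^{-y})^{-1}$. Fix $j\in C_{0}^{\infty}(S)$ with $0\le j\le1$
and $j(k_{0})>0$. For a sign $\sigma=\pm1$ and $r\in\R$, define operators
on $L^{2}(S)$ by
\[
F_{r}=jF(\sigma y-r)j,\qquad D_{r}=-\partial_{r}F_{r}\ge0 .
\]
They commute with $k_{\perp}$, and $\sigma i[k_{3},F_{r}]=D_{r}$. If $g$
is smooth on $S$, then $jg$ is a Schwartz function, so
\begin{equation}
(g,F_{r}g)=O(r^{-\infty}),\qquad r\to+\infty .
\label{eq:tail}
\end{equation}
The following is an instance of the positive commutators of Howland and
Kato; see \cite{kato}.

\begin{lemma}
\label{lem:kato}
$-(v+1)D_{r}\le\sigma i[\omega_{v},F_{r}]\le-(v-1)D_{r}$.
\end{lemma}

\proof
By translation in $y$ and $F(-y)=1-F(y)$, it suffices to show that
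$j\,i[e,F(y)]\,j\ge0$ for $e(k)=k_{3}\pm|k|$. Fix $k_{\perp}$ with
$|k_{\perp}|>1$. Since
$\int F'(y)e^{-i\theta y}dy=\pi\theta/\sinh\pi\theta$, the kernel of
$i[e,F(y)]$ in the variable $k_{3}$ is
\[
\frac{e(k_{3})-e(k_{3}')}{2\sinh\pi(k_{3}-k_{3}')}
=\sqrt{\nu\nu'}\;\frac{e(k_{3})-e(k_{3}')}{\nu-\nu'},\qquad
\nu=\exp(2\pi k_{3}).
\]
In the strip $|\im z|<1$, the function $w=(z^{2}+k_{\perp}^{2})^{1/2}$ is
analytic and $|\im w|\le|\im z|$. Indeed, otherwise $\im w^{2}=\im z^{2}$
would give $|\re w|\le|\re z|$, contradicting $\re w^{2}>\re z^{2}$. So
$e$, as a function of $\nu$, is real on $(0,\infty)$ and extends
analytically to the upper half plane with non-negative imaginary part.
The divided differences of such a function form a positive semidefinite
kernel, by Nevanlinna's representation (the easy half of Loewner's
theorem).
\qed

For $t>0$ let $c_{\sigma}=-i\int_{0}^{\sigma t}e^{-is\omega_{v}}\gamma\,ds
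\in L^{2}(S)$. These are truncations of the retarded and the advanced
field of a classical source with velocity $ve_{3}$. Let $g_{0}$ be the
function $j(k)e^{-k^{2}}$, normalized in $L^{2}(S)$. Let $\Pi_{\sigma}$
be the orthogonal projection onto the kernel of
$a(g_{0})-(g_{0},c_{\sigma})$.

\begin{lemma}
\label{lem:coherent}
For $\sigma=\pm1$,
$\displaystyle\lim_{t\to\infty}\liminf_{n\to\infty}
\langle\Pi_{\sigma}\rangle=1$.
\end{lemma}

\proof
Fix $\sigma$ and $t$, and write $W=W(c_{\sigma})$ and
$\langle X\rangle_{W}=\langle WXW^{*}\rangle$. By (\ref{eq:N}),
$\langle N\rangle_{W}=o(R)$ and $\|NW^{*}\xi\|=O(R)$. We use an
observable built from operators $\Gamma(1-m)$, of the kind employed in
\cite{gerard}.

{\it Step 1: the observable.} The non-negative operators
$F_{M}-F_{R^{3}M}$ with $M=R^{3i}$, $1\le i\le R$, have sum at most $1$.
So for one such $M$,
\begin{equation}
\langle d\Gamma(F_{M}-F_{R^{3}M})\rangle_{W}\le
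\langle N\rangle_{W}/R\to0 .
\label{eq:gap}
\end{equation}
With $M'=R^{2}M$ and $0\le r\le M$, put
\[
m_{r}=F_{r}-\frac1{M'}\int_{M'}^{2M'}F_{s}\,ds,\qquad
B_{0}=\sigma\int_{0}^{M}\Gamma(1-m_{r})\,dr,\qquad B=WB_{0}W^{*}.
\]
Then $0\le m_{r}\le F_{r}\le1$, $\|B\|\le R^{3R}$, and $B$ preserves
$D(N)$. Also $1-\Gamma(1-m_{M})\le d\Gamma(m_{M})$ and
$m_{M}\le F_{M}-F_{R^{3}M}$. So (\ref{eq:gap}) gives
\begin{equation}
\langle\Gamma(1-m_{M})\rangle_{W}\to1 .
\label{eq:empty}
\end{equation}
By (\ref{eq:fast}), $R\langle i[H',B]\rangle\to0$. With
$L=d\Gamma(\omega_{v})+\Phi(\gamma)$ and (\ref{eq:frame}), this reads
\begin{equation}
\langle i[L,B]\rangle-
\re\sum_{l=1}^{3}\langle(p'-ve_{3})_{l}\,\xi,\,i[P_{l},B]\xi\rangle\to0 .
\label{eq:virial}
\end{equation}

{\it Step 2: commutators.} Let $d\Gamma(Q,A)$ act on each sector as
$\sum Q\otimes\cdots\otimes A\otimes\cdots\otimes Q$. For $0\le Q\le1$ it
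is monotone in $A$, and $\|d\Gamma(Q,A)\eta\|\le\|A\|\,\|N\eta\|$. We
have
\begin{gather*}
i[d\Gamma(A),\Gamma(1-m_{r})]=-d\Gamma(1-m_{r},i[A,m_{r}]),\\
\int_{0}^{M}d\Gamma(1-m_{r},D_{r})\,dr
=\Gamma(1-m_{M})-\Gamma(1-m_{0})=:\Delta,\qquad0\le\Delta\le1 .
\end{gather*}
Since $\int D_{s}ds\le1$, the averaged term in $m_{r}$ has commutators
with $k_{3}$ and $\omega_{v}$ of norm at most $(v+1)/M'$, by Lemma
\ref{lem:kato}. Therefore $B_{0}$ commutes with $P_{1}$ and $P_{2}$, and
\begin{gather}
\|(i[P_{3},B_{0}]+\Delta)\eta\|\le CR^{-2}\|N\eta\|,
\label{eq:PB}\\
i[d\Gamma(\omega_{v}),B_{0}]\ge(v-1)\Delta-CR^{-2}N .
\label{eq:LB}
\end{gather}
For $0\le m\le1$ we have
$[a^{\dagger}(g),\Gamma(1-m)]=a^{\dagger}(mg)\Gamma(1-m)$. Moreover,
$a(mg)a^{\dagger}(mg)\le(g,mg)(1+d\Gamma(m))$ and
$(1+d\Gamma(m))\Gamma(1-m)^{2}\le1$. Hence
$\|[\Phi(g),\Gamma(1-m)]\|\le2(g,mg)^{1/2}$, and
\begin{equation}
\|[\Phi(g),B_{0}]\|\le2\int_{0}^{\infty}(g,F_{r}g)^{1/2}dr .
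\label{eq:source}
\end{equation}

{\it Step 3: the two terms in (\ref{eq:virial}).} Up to an additive
constant, $W^{*}P_{l}W=P_{l}+\Phi(k_{l}c_{\sigma})$. By (\ref{eq:tail}),
(\ref{eq:PB}), and (\ref{eq:source}),
$i[P_{l},B]\xi=X\xi+O(1/R)$, where $X$ acts on $\cF_{S}$ and is bounded
uniformly in $n$. So the second term in (\ref{eq:virial}) tends to zero
by Lemma \ref{lem:sharp}.

Up to an additive constant,
$W^{*}LW=d\Gamma(\omega_{v})+\Phi(\gamma^{t})$, where
$\gamma^{t}=\gamma+\omega_{v}c_{\sigma}=e^{-i\sigma t\omega_{v}}\gamma$.
By Lemma \ref{lem:kato}, the function
$s\mapsto(\gamma^{s},F_{r+(v-1)(t-s)}\gamma^{s})$ is non-increasing. Thus
(\ref{eq:source}) gives
\[
\|[\Phi(\gamma^{t}),B_{0}]\|\le\delta(t):=
2\int_{(v-1)t}^{\infty}(\gamma,F_{r}\gamma)^{1/2}dr,
\]
and $\delta(t)\to0$ as $t\to\infty$ by (\ref{eq:tail}). Now
(\ref{eq:virial}) and (\ref{eq:LB}) yield
$\limsup_{n}\langle\Delta\rangle_{W}\le\delta(t)/(v-1)$. By
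(\ref{eq:empty}),
\begin{equation}
\liminf_{n}\langle\Gamma(1-m_{0})\rangle_{W}\ge1-\delta(t)/(v-1).
\label{eq:vac}
\end{equation}

{\it Step 4: one mode.} We have $m_{0}\ge F_{0}-F_{1}\ge c\,je^{-|y|}j$
with $c>0$, and $e^{-k^{2}}\in D(e^{|y|/2})$. Hence
$m_{0}\ge c_{0}\,g_{0}(g_{0},\cdot\,)$ for some $0<c_{0}<1$ independent
of $n$ and $t$. Since $W^{*}\Pi_{\sigma}W$ projects onto
$\ker a(g_{0})$,
\[
\Gamma(1-m_{0})\le(1-c_{0})^{a^{\dagger}(g_{0})a(g_{0})}
\le1-c_{0}(1-W^{*}\Pi_{\sigma}W).
\]
The lemma follows from (\ref{eq:vac}).
\qed

\proofof{Proposition \ref{prop:speed}}
The operators $\Pi_{\pm}$ project onto two coherent states of the single
mode $g_{0}$. Hence
\[
\|\Pi_{+}+\Pi_{-}\|=1+\exp\{-|(g_{0},c_{+}-c_{-})|^{2}/2\}.
\]
Since $\nabla\omega_{v}\ne0$, as $t\to\infty$ we have
\[
(g_{0},c_{+}-c_{-})=-i\int_{-t}^{t}(g_{0},e^{-is\omega_{v}}\gamma)\,ds
\longrightarrow-2\pi i\int_{\{\omega_{v}=0\}}
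\frac{g_{0}\gamma}{|\nabla\omega_{v}|},
\]
the last integral being taken with respect to surface measure. The limit
is not zero, because $g_{0}\gamma$ has a constant sign and does not
vanish at $k_{0}$. So $\|\Pi_{+}+\Pi_{-}\|$ tends to a number less than
$2$. This contradicts Lemma \ref{lem:coherent}.
\qed

Finally we pass from Proposition \ref{prop:speed} to a propagation
estimate by the method of Combes and Thomas \cite{ct}. For its use in
velocity bounds compare \cite{sw}.

\proofof{Proposition \ref{prop:cone}}
Now let $v>1$ be arbitrary. For a unit vector $e\in\R^{3}$, the operators
$H(\tau)=H+\tau e\cdot p+\tau^{2}/2$ on $D(H)$ form an entire family with
$H(\tau)^{*}=H(\bar\tau)$. For real $a$, conjugation by $e^{-ia\,e\cdot x}$
takes $H(\tau)$ to $H(\tau+a)$. We claim that, for $\re z$ in a given
compact set, there are $C$ and $\delta_{0}>0$ such that
\begin{equation}
\|(H(i\theta)-z)\xi\|\ge C^{-1}|\im z|\,\|\xi\|
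\qquad(0<|\im z|\le\delta_{0},\ |\theta|\le|\im z|/v).
\label{eq:ct}
\end{equation}
Otherwise there are such $z_{n}$ and $\theta_{n}$, with $z_{n}\to E\in\R$,
and unit vectors $\xi_{n}$ with
$\|(H(i\theta_{n})-z_{n})\xi_{n}\|=o(|\im z_{n}|)$. Since $p$ is
$H$-bounded, $\xi_{n}$ is an $E$-sequence. The imaginary part of the
expectation gives
$\theta_{n}\langle\xi_{n},e\cdot p\,\xi_{n}\rangle=(1+o(1))\im z_{n}$. So
$\liminf|\langle\xi_{n},p\xi_{n}\rangle|\ge v$, contrary to Proposition
\ref{prop:speed}.

Estimate (\ref{eq:ct}) applies to the adjoints too. Hence
$(H(\tau)-z)^{-1}$ exists, is analytic, and has norm at most $C/|\im z|$
in the strip $|\im\tau|\le|\im z|/v$. Continue the identity
\[
(H-z)^{-1}=e^{i\tau e\cdot x}(H(\tau)-z)^{-1}e^{-i\tau e\cdot x}
\]
from real $\tau$ to $\tau=i|\im z|/v$, between vectors of compact support
in $x$. For $a\in\R$ and $d>0$ we obtain
\begin{equation}
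\|\one(e\cdot x\ge a+d)(H-z)^{-1}\one(e\cdot x\le a)\|
\le C|\im z|^{-1}e^{-d|\im z|/v}.
\label{eq:ct2}
\end{equation}

Let $\widetilde\chi\in C_{0}^{\infty}({\mathbb C})$ be an almost analytic
extension of $\chi$ supported in $|\im z|\le\delta_{0}$, so that
$|\bar\partial\widetilde\chi|\le C_{n}|\im z|^{n}$ for all $n$. The
Helffer--Sj\"ostrand formula reads
\[
e^{-itH}\chi(H)=\frac1\pi\int\bar\partial\widetilde\chi(z)\,e^{-itz}
(H-z)^{-1}d^{2}z .
\]
Insert (\ref{eq:ct2}) with $a=(v-1)|t|$ and $d=v^{2}|t|$. The resulting
integral is at most
$C_{n}\int_{0}^{\infty}r^{n-1}e^{-(v-1)|t|r}dr=O(|t|^{-n})$. Also
$\one(e\cdot x>a)\psi=O(|t|^{-\infty})$ for $\psi\in\cD$. Therefore
\[
\one\bigl(e\cdot x\ge(v^{2}+v-1)|t|\bigr)\,e^{-itH}\chi(H)\psi
=O(|t|^{-\infty}).
\]
Given $v'>1$, choose $v>1$ with $v^{2}+v-1<v'$. Then finitely many of
these half-spaces, with directions independent of $t$, cover
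$\{|x|>v'|t|\}$.
\qed

This completes the proofs of the results in \S\ref{sec:main}.

\end{document}
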